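\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\angles}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\re}{Re}
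\DeclareMathOperator{\im}{Im}

\title{Polarization problems and random planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martínez and Ortega-Moreno deduced the strong polarization conjecture from a weighted identity over the local extrema of a product of linear forms. We give a short proof of this identity, for every system of pairwise non-parallel unit vectors, by applying Cauchy's theorem in a random plane. The proof does not count the extrema or perturb the vectors, and it needs neither multidimensional residues nor the Orlik--Terao dimension theorem.
\end{abstract}

% ============================================================
\section{Introduction}
% ============================================================

The subject of this note is a question of Ball and Frenkel (see \cite[Conjecture~1.3]{Ambrus2009}), answered in 2026 by Martínez and Ortega-Moreno \cite{MOM}.

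\begin{conjecture}[Strong polarization conjecture]\label{strong}
For all $v_1,\dots,v_n\in\Sp^{d-1}$, some $u\in\Sp^{d-1}$ satisfies
\[
\sum_{j=1}^n\frac{1}{\angles{v_j,u}^2}\leq n^2 .
\]
\end{conjecture}

Only the planar case had been settled before \cite{Ambrus2009,ABE}. The general case comes from an exact identity, Theorem~\ref{main} below, and our aim is to simplify the proof of that identity.

\subsection*{The polarization problem}

Conjecture~\ref{strong} strengthens the real polarization problem of Benítez, Sarantopoulos and Tonge \cite{BST}, which asks for a unit vector $u$ with $\prod_j\abs{\angles{v_j,u}}\geq n^{-n/2}$. The complex analogue of the latter is a theorem of Arias de Reyna \cite{Arias}. We refer to \cite{MOM} for the many partial results over the reals.

To state the identity, put
\[
P(x)=\prod_{j=1}^n\angles{v_j,x},
\]
and let $\mathscr{E}(P)$ be the set of \emph{local extrema} of $P$, that is, of points $u\in\Sp^{d-1}$ where $P(u)\neq0$ and $\nabla P(u)$ is a multiple of $u$. To each of them attach the positive weight
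\[
\mu(u)=\det\left(I+\frac1n\sum_{j=1}^n\frac{v_j\otimes v_j}{\angles{v_j,u}^2}\right)^{-1}.
\]

\begin{introtheorem}[Martínez and Ortega-Moreno \cite{MOM}]\label{main}
If $v_1,\dots,v_n\in\Sp^{d-1}$ are pairwise non-parallel, then
\[
\sum_{u\in\mathscr{E}(P)}\left(\sum_{j=1}^n\frac{1}{\angles{v_j,u}^2}-n^2\right)\mu(u)=0 .
\]
\end{introtheorem}

Both polarization inequalities follow at once (see the Appendix).

The proofs of Theorem~\ref{main} known to us are algebraic, and they depend on the number of extrema. The original one applies the Euler--Jacobi vanishing theorem to a basis, which has $2^n$ extrema. It then reaches dependent vectors by a perturbation, in which the extrema that disappear must be controlled. Ambrus \cite{AmbrusIso} developed the residue method further. Multidimensional residues also underlie the earlier work of Aomoto and Forrester \cite{AF}, which contains the companion identity $\sum\mu(u)=1$.

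For a basis, Ouimet and Greaves \cite{OG} replaced residues by an orthogonality relation between determinants. Martínez and Ortega-Moreno \cite{MOM2} obtained from such a relation an interpolation formula valid for every arrangement, at the cost of invoking the dimension theorem of Orlik and Terao \cite{OT}. The most elementary account is that of Ambrus \cite{AmbrusElem}. It proves the identity for a basis by multi-affine interpolation, and carries the resulting inequality, though not the identity, over to dependent vectors.

We take an analytic route, on which dependent vectors need no separate treatment. Let $\sigma$ be surface measure on $\Sp^{d-1}$. For $P(x)\neq0$ and $\eps\geq0$, write
\[
N(x)=\frac{\nabla P(x)}{nP(x)}=\frac1n\sum_{j=1}^n\frac{v_j}{\angles{v_j,x}},
\qquad
A_\eps=\left\{x\in\Sp^{d-1}: P(x)\neq 0,\ \norm{N(x)-x}\leq\eps\right\}.
\]
Then $A_0=\mathscr{E}(P)$, and we think of $A_\eps$ as the set of \emph{almost extremal} points.

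\begin{introtheorem}\label{level}
If $v_1,\dots,v_n\in\Sp^{d-1}$ are pairwise non-parallel, then for all $j\neq k$ and all $\eps>0$,
\[
\int_{A_\eps}\frac{d\sigma(x)}{\angles{v_j,x}\angles{v_k,x}}=0 .
\]
\end{introtheorem}

For small $\eps$, the set $A_\eps$ is nearly a union of ellipsoids centred at the extrema, with volumes proportional to the weights $\mu(u)$. Theorem~\ref{main} is thus the limit of Theorem~\ref{level} as $\eps\to0$. Theorem~\ref{level}, in turn, comes from averaging a single contour integral over random planes.

The averaging device is borrowed from Pillai and Meng \cite{PM}. They rotated a pair of Gaussian vectors so as to turn a sum of ratios into a sum of shifted tangents, and thereby proved a conjecture of Drton and Xiao \cite{DX} on the Cauchy distribution; see Liu \cite{Liu} for a spherical counterpart. What we add is the signed weight in Theorem~\ref{level} and the passage to the extrema. The fractional power in our contour integral is the familiar one from Kolmogorov's theorem on conjugate functions. Finally, Gaussian integral identities closely related to Theorem~\ref{level} appear in \cite{OG} and \cite[Section~4]{MOM2}. There they are deduced from the identities over the extrema, whereas we argue in the opposite direction.

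Section~\ref{sec:extrema} describes the sets $A_\eps$. In Section~\ref{sec:main} we deduce Theorem~\ref{main} from Theorem~\ref{level}, which is proved in Section~\ref{sec:level}. The Appendix records the passage to the inequalities.

% ============================================================
\section{On the set of almost extremal points}\label{sec:extrema}
% ============================================================

If $n=1$, then $\mathscr{E}(P)=\{\pm v_1\}$ and both theorems are trivial. So let $n\geq2$, which forces $d\geq2$. Since $\angles{N(x),x}=1$, the vector $N(u)$ is a multiple of the unit vector $u$ only when it equals $u$. This shows that $\mathscr{E}(P)=A_0$. For the same reason,
\begin{equation}\label{eq:pyth}
\norm{N(x)}^2=1+\norm{N(x)-x}^2\qquad(x\in\Sp^{d-1},\ P(x)\neq0).
\end{equation}

\begin{lemma}\label{lem:bound}
There is a constant $K$ such that $\abs{\angles{v_j,x}}^{-1}\leq K\norm{N(x)}$ for every $j$ and every $x\in\R^d$ with $P(x)\neq0$. In particular, each $A_\eps$ is compact.
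\end{lemma}

\begin{proof}
For each of the finitely many sign patterns taken by $(\angles{v_j,x})_{j}$ on $\{P\neq0\}$, fix a unit vector $z$ with that pattern. If $x$ has the same pattern as $z$, then
\[
\norm{N(x)}\geq\angles{N(x),z}=\frac1n\sum_{j=1}^n\frac{\abs{\angles{v_j,z}}}{\abs{\angles{v_j,x}}},
\]
which gives the bound. By \eqref{eq:pyth}, it keeps $A_\eps$ away from $\{P=0\}$, so $A_\eps$ is closed.
\end{proof}

\begin{lemma}\label{lem:local}
The set $\mathscr{E}(P)$ is finite. If $g$ is continuous on $\{P\neq0\}$ and $\kappa$ is the volume of the unit ball of $\R^{d-1}$, then
\[
\lim_{\eps\to0}\frac{1}{2\kappa\,\eps^{d-1}}\int_{A_\eps}g\,d\sigma=\sum_{u\in\mathscr{E}(P)}g(u)\mu(u).
\]
\end{lemma}

\begin{proof}
The derivative of $x\mapsto x-N(x)$ at $u\in\mathscr{E}(P)$ is the positive definite matrix
\[
H=I+\frac1n\sum_{j=1}^n\frac{v_j\otimes v_j}{\angles{v_j,u}^2}.
\]
As $Hu=u+N(u)=2u$, it preserves $u^\perp$ and has determinant $1/(2\mu(u))$ there. In the chart $x=\sqrt{1-\norm{w}^2}\,u+w$, with $w\in u^\perp$ small, Taylor's formula gives
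\[
\norm{N(x)-x}=\bigl(1+O(\norm{w})\bigr)\norm{Hw},\qquad d\sigma=\bigl(1+O(\norm{w})\bigr)\,dw .
\]
Hence $u$ is isolated in the compact set $\mathscr{E}(P)$, which must be finite.

Fix small disjoint open caps around the extrema. The compact sets $A_\eps$ decrease to $\mathscr{E}(P)$, so they are eventually covered by these caps. The part of $A_\eps$ in the cap around $u$ then lies between two ellipsoids $\{w\in u^\perp:\norm{Hw}\leq(1\pm C\eps)\eps\}$, with $C$ independent of $\eps$. Its measure is therefore $(1+O(\eps))\,2\mu(u)\kappa\,\eps^{d-1}$, and on it $g=g(u)+o(1)$.
\end{proof}

% ============================================================
\section{Proof of Theorem~\ref{main}}\label{sec:main}
% ============================================================

Theorem~\ref{level} and Lemma~\ref{lem:local} give
\[
\sum_{u\in\mathscr{E}(P)}\frac{\mu(u)}{\angles{v_j,u}\angles{v_k,u}}=0\qquad(j\neq k).
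\]
On the other hand, for $u\in\mathscr{E}(P)$ we may expand $n^2=\norm{nN(u)}^2$, as in \cite{MOM,MOM2}, to get
\[
n^2-\sum_{j=1}^n\frac1{\angles{v_j,u}^2}=\sum_{j\neq k}\frac{\angles{v_j,v_k}}{\angles{v_j,u}\angles{v_k,u}}.
\]
Multiplying by $\mu(u)$ and summing over $u$ proves the theorem. \qed

% ============================================================
\section{Proof of Theorem~\ref{level}}\label{sec:level}
% ============================================================

The planar input is the following lemma, whose proof closes the section.

\begin{lemma}\label{lem:plane}
Let $0<a<1$, and let $\theta_1,\dots,\theta_n\in\R$ with $\theta_1-\theta_2\notin\pi\Z$. Put
\[
h(\theta)=\frac1n\sum_{j=1}^n\tan(\theta-\theta_j),\qquad
q(\theta)=\frac1{\cos(\theta-\theta_1)\cos(\theta-\theta_2)} .
\]
Then $\displaystyle\int_0^{2\pi}q(\theta)\abs{h(\theta)}^{-a}\,d\theta=0$.
\end{lemma}

After relabelling, the integrand in Theorem~\ref{level} is $f(x)=1/(\angles{v_1,x}\angles{v_2,x})$. Fix $0<a<1$, let $X,Y$ be independent standard Gaussian vectors in $\R^d$, and set
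\[
W(X,Y)=f(X)\abs{\angles{N(X),Y}}^{-a}.
\]
We compute $\E W$ in two ways.

First, condition on $X$. Then $\angles{N(X),Y}$ is distributed as $\norm{N(X)}Z$, where $Z$ is standard normal, and $\E\abs{Z}^{-a}<\infty$. Lemma~\ref{lem:bound} gives $\abs{f}\norm{N}^{-a}\leq K^a\abs{f}^{1-a/2}$. Moreover $\E\abs{f(X)}^{1-a/2}<\infty$, because $(\angles{v_1,X},\angles{v_2,X})$ is a nondegenerate Gaussian pair and $1-a/2<1$. So $W$ is integrable. Since $f\norm{N}^{-a}$ is homogeneous, polar coordinates yield
\begin{equation}\label{eq:first}
\E W=c\int_{\Sp^{d-1}}f\norm{N}^{-a}\,d\sigma
\end{equation}
for some constant $c>0$, and the integral converges absolutely.

Second, rotate the pair. For every $\theta$, the vectors
\[
X_\theta=X\cos\theta+Y\sin\theta,\qquad Y_\theta=-X\sin\theta+Y\cos\theta
\]
have the same joint law as $X,Y$. Write $\angles{v_j,X}+i\angles{v_j,Y}=r_je^{i\theta_j}$. Almost surely every $r_j$ is positive and, as $v_1$ and $v_2$ are not parallel, $\theta_1-\theta_2\notin\pi\Z$. We have
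\[
\angles{v_j,X_\theta}=r_j\cos(\theta-\theta_j),\qquad \angles{v_j,Y_\theta}=-r_j\sin(\theta-\theta_j),
\]
so that $f(X_\theta)=q(\theta)/(r_1r_2)$ and $\angles{N(X_\theta),Y_\theta}=-h(\theta)$. By Fubini's theorem and Lemma~\ref{lem:plane},
\begin{equation}\label{eq:second}
2\pi\,\E W=\E\int_0^{2\pi}W(X_\theta,Y_\theta)\,d\theta
=\E\left[\frac1{r_1r_2}\int_0^{2\pi}q\abs{h}^{-a}\,d\theta\right]=0 .
\end{equation}

Thus the integral in \eqref{eq:first} vanishes for every $a\in(0,1)$, and it remains to invert a Mellin transform. Let $\nu$ be the image of the finite signed measure $f\norm{N}^{-1/2}d\sigma$ under $1/\norm{N}$. By \eqref{eq:pyth}, it is a measure on $(0,1]$. The function $b\mapsto\int s^b\,d\nu(s)$ is holomorphic for $\re b>0$, and by \eqref{eq:first} and \eqref{eq:second} it vanishes for $0\leq b<1/2$. Hence all moments of $\nu$ are zero, and $\nu=0$ by the Weierstrass approximation theorem. Using \eqref{eq:pyth} once more,
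\[
\int_{A_\eps}f\,d\sigma=\int_{\{s\,\geq\,(1+\eps^2)^{-1/2}\}}s^{-1/2}\,d\nu(s)=0 .
\]
This proves Theorem~\ref{level}. \qed

\subsection{Proof of Lemma~\ref{lem:plane}}

The tangent maps the upper half-plane into itself, so $\re(-ih)>0$ there. With the principal branch of the power,
\[
G=q\cdot(-ih)^{-a}
\]
is therefore holomorphic and $2\pi$-periodic in the upper half-plane. As $\im\theta\to+\infty$ we have $h\to i$ and $q\to0$ uniformly, so $G\to0$. By Cauchy's theorem,
\[
\int_0^{2\pi}G(\theta+i\delta)\,d\theta=0\qquad\text{for every }\delta>0 .
\]
The function $G$ extends continuously to the real axis, except possibly at the zeros and poles of $h$. The zeros are simple because $h'>0$. The poles are simple and include those of $q$, since every tangent has residue $-1$ at each of its poles. The poles of $q$ are simple too, because $\theta_1-\theta_2\notin\pi\Z$. Near any exceptional point $\theta_0$ we thus have
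\[
\abs{G(\theta+i\delta)}\leq C\abs{\theta-\theta_0}^{-\max\{a,\,1-a\}},
\]
and dominated convergence allows us to put $\delta=0$. On the real axis $-ih$ is purely imaginary, so $\re G=\cos(\pi a/2)\,q\abs{h}^{-a}$. Taking real parts finishes the proof. \qed

% ============================================================
\section{Appendix}
% ============================================================

For completeness we recall the standard step from the identity to the inequalities.

\begin{proposition}
Theorem~\ref{main} implies Conjecture~\ref{strong} and the real polarization inequality.
\end{proposition}

\begin{proof}
The set $\mathscr{E}(P)$ contains the maximizers of $\abs{P}$ on the sphere, so it is nonempty. For pairwise non-parallel vectors, some term of the sum in Theorem~\ref{main} is then nonpositive, which is Conjecture~\ref{strong}. If $d\geq2$, an arbitrary system is a limit of such systems. The corresponding points $u$ make inner products of modulus at least $1/n$ with their vectors, so the inequality passes to any limit point. If $d=1$, it reads $n\leq n^2$. Finally, the arithmetic--geometric mean inequality gives $\abs{P(u)}^{-2/n}\leq\frac1n\sum_j\angles{v_j,u}^{-2}\leq n$.
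\end{proof}

\end{document}
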